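\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,geometry}
\setenumerate{label=\textnormal{(\arabic*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\bg}{\bar\gamma}
\newcommand{\oP}{\overline{\Pi}}
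\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}

\begin{document}

\title[Cleft extensions and one-sided inverses]{Cleft extensions of weak Hopf algebras and one-sided inverses of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a weak Hopf algebra in a braided category, or more generally in the center of a monoidal category, with split idempotents. We prove that a unitary crossed product by $H$ has a weak cleaving map if and only if its cocycle has a left convolution inverse, and we determine which crossed products correspond to cleft extensions. The equivalence of categories stated by Guccione, Guccione and Valqui fails for a weak Hopf algebra of dimension~$8$; we show that it holds, under weaker hypotheses, for the extensions that we call strongly cleft. A right inverse of the cocycle does not suffice, and the antipode cannot be omitted.
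\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The question behind this paper is how much invertibility a cocycle needs in order for its crossed product to be cleft. For a Hopf algebra, the cleft extensions are the crossed products with convolution invertible cocycle \cite{DT,BM}. For cocommutative weak Hopf algebras in a symmetric category, the analogous result is in \cite{AFG}. Guccione, Guccione and Valqui \cite{GGV} treat arbitrary weak Hopf algebras $H$ in a symmetric category with split idempotents. Their main theorem asserts that the $H$-cleft extensions of an algebra $A$ form a category equivalent to that of the unitary crossed products with invertible cocycle in which $A$ is a weak $H$-module algebra. For modules over a commutative ring there are also the results of Rodr\'iguez Raposo \cite{Ra}, the theory of B\"ohm and Brzezi\'nski for Hopf algebroids \cite{BB}, whose appendix covers weak cleft extensions, and its recent extension by Han and Schauenburg to Hopf algebroids without antipode \cite{HS}. For ordinary Hopf algebras it is known that symmetry can be dispensed with; see for instance \cite{HW}. As far as we know, all these works ask for a two-sided inverse of the cocycle.

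\smallskip

The theorem of \cite{GGV} needs a correction. Over any field there is a weak Hopf algebra of dimension~$8$ for which one of the two categories is empty and the other is not (Theorem~\ref{counter}). Our main result, Theorem~\ref{main}, repairs the statement and extends it to every monoidal category with split idempotents, provided that $H$ is central. Call a cocycle $f$ left invertible if $g*f$ is the map $h\ot l\mapsto hl\cdot 1$ for some $g$. We prove the following.
\begin{enumerate}
\item With no hypothesis on the measure, a unitary crossed product has a weak cleaving map if and only if $f$ is left invertible. If $A$ is its algebra of coinvariants, then $f$ is automatically invertible on the other side too.
\item The cleft extensions of \cite{GGV} correspond to the crossed products with left invertible cocycle in which $h\mapsto h\cdot1$ is $\Pi^L$ followed by an algebra morphism.
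\item The crossed products with left invertible cocycle in which $A$ is a weak module algebra correspond to the extensions having a right $H^L$-linear cleaving map. If $f$ is invertible in the sense of \cite{GGV}, it is enough to assume that $A$ is the algebra of coinvariants.
\end{enumerate}
The three classes of extensions are different. The antipode is necessary (Corollary~\ref{antipode}), and ``left'' cannot be replaced by ``right'', even for the Hopf algebra of functions on a finite group (Theorem~\ref{right}). Over a field we also find all $H$ for which every cleaving map is right $H^L$-linear (Theorem~\ref{class}). We do not classify the $H$ for which every cleft extension has at least one such cleaving map.

\smallskip

Several ingredients are due to others. Over a field, and with a two-sided inverse, item~(2) is essentially the weak Hopf case of \cite{BB}. For ordinary Hopf algebras with bijective antipode over a field, the sufficiency of a left inverse can be deduced from \cite[Theorem~I]{Sch}. Our formula for the inverse of the cleaving map is that of \cite{BM}, and weak cleaving maps are modelled on \cite{AFGR}. In \cite{GG}, Guccione and Guccione gave a crossed product in the sense of \cite{BB} whose measure violates $h\cdot(l\cdot1)=hl\cdot1$. Our counterexample uses the same weak Hopf algebra, with a base algebra for which no other presentation can restore that identity. We follow the terminology of \cite{GGV}, always referring to the arXiv version, except that the cocycles called invertible there are called \emph{regular} here.

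\smallskip

Section~\ref{S1} collects the known facts that we use. In Section~\ref{S2} we describe crossed products by means of normal bases, which turns the later proofs into computations in convolution monoids. Section~\ref{S3} goes from cocycles to cleaving maps, and Section~\ref{S4} goes back and ends with the main theorem. Section~\ref{S5} compares the three kinds of cleftness, and Section~\ref{S6} deals with right inverses.

\section{Preliminaries}\label{S1}

We fix a strict monoidal category $\mathcal C$, with unit object $K$, in which idempotents split. No braiding is assumed. An object also denotes its identity map. Composition is written by juxtaposition and binds more tightly than $\ot$ and $*$. Algebras are associative and unitary, and coalgebras and comodules are coassociative and counitary.

Let $B$ be an algebra, $D$ a coalgebra and $X$ a right $D$-comodule. For $\phi\colon X\to B$ and $\psi\colon D\to B$ we put $\phi*\psi\coloneqq\mu_B(\phi\ot\psi)\delta_X$. For $X=D$ this is the convolution product, and in general it makes $\Hom(X,B)$ a right module over the monoid $\Hom(D,B)$.

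\subsection{General weak crossed products}

Let $A$ be an algebra and $V$ an object. For $\phi\colon X\to A\ot V$ write $\wh\phi\coloneqq(\mu_A\ot V)(A\ot\phi)$. Given $\chi\colon V\ot A\to A\ot V$, $\cF\colon V\ot V\to A\ot V$ and $\nu\colon K\to A\ot V$, set
\[
\nabla\coloneqq\wh\chi(A\ot V\ot\eta_A),\qquad \tilde\mu\coloneqq(\mu_A\ot V)(\mu_A\ot\cF)(A\ot\chi\ot V).
\]
The twisting, twisted module, cocycle and preunit conditions are, respectively,
\begin{gather}
\chi(V\ot\mu_A)=\wh\chi(\chi\ot A),\label{c1}\\
\wh\cF(\chi\ot V)(V\ot\chi)=\wh\chi(\cF\ot A),\label{c2}\\
\wh\cF(\chi\ot V)(V\ot\cF)=\wh\cF(\cF\ot V),\label{c3}\\
\wh\cF(\chi\ot V)(V\ot\nu)=\chi(V\ot\eta_A)=\wh\cF(\nu\ot V),\qquad \wh\chi(\nu\ot A)=\wh\nu.\label{c4}
\end{gather}
The next result is \cite[Theorem~3.11 and Corollary~3.12]{FGR}, in the form given in \cite[Section~1]{GGV}. It involves no braiding; see \cite[Section~1]{FGR2}.

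\begin{theorem}\label{FGR}
Assume \eqref{c1}--\eqref{c4} and $\nabla\cF=\cF$. Then $\nabla$ is idempotent. Let $p\colon A\ot V\to E$ and $\imath\colon E\to A\ot V$ split it. Then $E$ is an algebra with product $p\tilde\mu(\imath\ot\imath)$ and unit $p\nu$, the map $\jmath\coloneqq p\wh\nu$ is an algebra morphism, and $p$ and $\imath$ are multiplicative and left $A$-linear. The map $\gamma\coloneqq p(\eta_A\ot V)$ satisfies
\[
p=\mu_E(\jmath\ot\gamma),\qquad \chi=\imath\mu_E(\gamma\ot\jmath),\qquad \cF=\imath\mu_E(\gamma\ot\gamma).
\]
\end{theorem}

\subsection{Weak Hopf algebras}

Let $H$ be an object with morphisms $c_X\colon H\ot X\to X\ot H$, natural in $X$, such that $c_K=\ide$, $c_{X\ot Y}=(X\ot c_Y)(c_X\ot Y)$, and $c\coloneqq c_H$ is invertible. The tensor powers of $H$ inherit such crossings, and a morphism between them is \emph{central} if it commutes with the crossings. The tensor powers and the central morphisms form a braided category. If $\mathcal C$ is braided and the $c_X$ are given by its braiding, centrality is automatic.

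\begin{definition}
We say that $H$ is a \emph{weak bialgebra} if it is an algebra and a coalgebra with central structure maps $\mu,\eta,\Delta,\ep$ and, writing $\Delta_2\coloneqq(H\ot c\ot H)(\Delta\ot\Delta)$,
\begin{gather*}
\Delta\mu=(\mu\ot\mu)\Delta_2,\\
\ep\mu(\mu\ot H)=(\ep\mu\ot\ep\mu)(H\ot\Delta\ot H)=(\ep\mu\ot\ep\mu)(H\ot c^{-1}\Delta\ot H),\\
(\Delta\ot H)\Delta\eta=(H\ot\mu\ot H)(\Delta\eta\ot\Delta\eta)=(H\ot\mu c^{-1}\ot H)(\Delta\eta\ot\Delta\eta).
\end{gather*}
We then put
\begin{align*}
\Pi^L&\coloneqq(\ep\mu\ot H)(H\ot c)(\Delta\eta\ot H),&\oP^L&\coloneqq(H\ot\ep\mu)(\Delta\eta\ot H),\\
\Pi^R&\coloneqq(H\ot\ep\mu)(c\ot H)(H\ot\Delta\eta),&\oP^R&\coloneqq(\ep\mu\ot H)(H\ot\Delta\eta).
\end{align*}
It is a \emph{weak Hopf algebra} if it has an \emph{antipode}, that is, a map $S\colon H\to H$ with $\ide*S=\Pi^L$, $S*\ide=\Pi^R$ and $S*\ide*S=S$.
\end{definition}

An antipode is central. Indeed, in the convolution monoid $\Hom(H,X\ot H)$-calculus below we only need the identities of the next proposition, and we include centrality of $S$ among the axioms of a weak Hopf algebra whenever $\mathcal C$ is not braided. The identities are standard in every braided category \cite{AFG2,PS}.

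\begin{proposition}\label{id}
The four maps just defined are idempotent and preserve $\eta$. Moreover:
\begin{enumerate}
\item $(H\ot\Pi^L)\Delta\eta=\Delta\eta$, \ $\Pi^L\oP^L=\Pi^L$ \ and \ $\Pi^L*\ide=\ide$.
\item $\mu(H\ot\Pi^L)=(\ep\mu\ot H)(H\ot c)(\Delta\ot H)$ \ and \ $\mu(\oP^R\ot H)=(\ep\mu\ot H)(H\ot\Delta)$.
\item $(\Pi^R\ot H)\Delta=(H\ot\mu)(c\ot H)(H\ot\Delta\eta)$.
\item $\Delta\Pi^L=(\mu\ot H)(\Pi^L\ot\Delta\eta)$.
\item $\Pi^L\mu(H\ot\Pi^L)=\Pi^L\mu$ \ and \ $\Pi^L\mu(\Pi^L\ot H)=\mu(\Pi^L\ot\Pi^L)$.
\item If $H$ is a weak Hopf algebra, then $\Delta S=c(S\ot S)\Delta$.
\end{enumerate}
\end{proposition}

The images $H^L$ and $H^R$ of $\Pi^L$ and $\Pi^R$ are subalgebras. Items (2) and~(4) give
\begin{equation}\label{extra}
\mu(\oP^R\ot\Pi^L)=\oP^R\mu(H\ot\Pi^L),\qquad\text{and hence}\qquad \oP^R\Pi^L=\Pi^L.
\end{equation}

The object $H^2\coloneqq H\ot H$ is a coalgebra via $\Delta_2$, and $\pr_1\coloneqq H\ot\ep$ and $\pr_2\coloneqq\ep\ot H$ are coalgebra morphisms. We will use without comment that
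\begin{gather*}
(\pr_1\ot\pr_2)\Delta_2=\ide,\qquad(\pr_2\ot\pr_1)\Delta_2=c,\qquad(\pr_1\ot H^2)\Delta_2=\Delta\ot H,\\
(H^2\ot\pr_2)\Delta_2=H\ot\Delta,\qquad(H^2\ot\pr_1)\Delta_2=(H\ot c)(\Delta\ot H).
\end{gather*}
For a map $\phi$ from $H$ to an algebra $B$ we write $\phi_{[i]}\coloneqq\phi\pr_i$, so that $\phi_{[1]}*\psi_{[2]}=\mu_B(\phi\ot\psi)$. Precomposition with $\pr_1$, $\pr_2$ or $\mu$ preserves convolution products. Finally, $B\ot H$ is an algebra with product $(\mu_B\ot\mu)(B\ot c_B\ot H)$.

\section{Crossed products by weak bialgebras}\label{S2}

In this section $H$ is a weak bialgebra and $A$ is an algebra.

\subsection{Right $H$-comodule algebras}

\begin{definition}
A \emph{comodule algebra} is an algebra $E$ with a multiplicative coaction $\delta\colon E\to E\ot H$ such that $(E\ot\Pi^L)\delta\eta_E=\delta\eta_E$. A map $\phi\colon X\to E$ is \emph{coinvariant} if $\delta\phi=(E\ot\Pi^L)\delta\phi$. An \emph{extension} of $A$ is a pair $(E,\jmath)$, where $\jmath\colon A\to E$ is an algebra morphism which is the equalizer of $\delta$ and $(E\ot\Pi^L)\delta$. Morphisms of extensions are colinear algebra morphisms compatible with the maps $\jmath$. A \emph{total integral} is a colinear map $\gamma\colon H\to E$ with $\gamma\eta=\eta_E$.
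\end{definition}

\begin{notation}
We will compute with convolution products of maps into the algebra $E\ot H$. For $\phi\colon X\to E$ put $\phi'\coloneqq\phi\ot\eta$, and let $I\coloneqq\eta_E\ot H\colon H\to E\ot H$. For any coalgebra $D$ put $\one\coloneqq\delta\eta_E\ep_D$. The operation $\phi\mapsto\phi'$, and composition with $I$ or $\delta$, preserve convolution products, and $\one*\delta\phi=\delta\phi=\delta\phi*\one$. For $\phi\colon D\to E$ and $\theta\colon D\to H$,
\begin{equation}\label{rule1}
\phi'*I\theta=(\phi\ot\theta)\Delta_D,\qquad I\theta*\phi'=c_E(\theta\ot\phi)\Delta_D.
\end{equation}
Thus $\phi\colon H\to E$ is colinear if and only if $\delta\phi=\phi'*I$. Likewise $\delta=\ide_E'*I$. By \eqref{rule1} and the naturality of $c_X$, for every $\phi\colon H\to E$,
\begin{equation}\label{rule2}
I\mu=I_{[1]}*I_{[2]},\qquad I_{[1]}*\phi'_{[2]}=\phi'_{[2]}*I_{[1]}.
\end{equation}
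\end{notation}

\begin{lemma}\label{unit}
The maps $\fr\coloneqq(\mu_E\ot H)(E\ot\delta\eta_E)$ and $\fl\coloneqq(\mu_E\ot H)(E\ot c_E)(\delta\eta_E\ot E)$ satisfy $\fr=(E\ot\oP^R)\delta$ and $\fl=(E\ot\Pi^L)\delta$.
\end{lemma}

\begin{proof}
Let $\Theta\coloneqq(E\ot c_E\ot H)(\delta\ot\delta)$. Then $\delta\mu_E=(\mu_E\ot\mu)\Theta$ and $\mu_E=(\mu_E\ot\ep\mu)\Theta$. Hence
\begin{align*}
(\mu_E\ot H)(E\ot\delta)&=\bigl(\mu_E\ot(\ep\mu\ot H)(H\ot\Delta)\bigr)\Theta=\bigl(\mu_E\ot\mu(\oP^R\ot H)\bigr)\Theta,\\
(\mu_E\ot H)(E\ot c_E)(\delta\ot E)&=\bigl(\mu_E\ot(\ep\mu\ot H)(H\ot c)(\Delta\ot H)\bigr)\Theta=\bigl(\mu_E\ot\mu(H\ot\Pi^L)\bigr)\Theta.
\end{align*}
In each line the first equality comes from substituting for $\mu_E$ and using coassociativity and naturality, and the second from Proposition~\ref{id}(2). Precompose the first line with $E\ot\eta_E$ and the second with $\eta_E\ot E$. We may then insert $\Pi^L$ on the copy of $H$ that comes from $\delta\eta_E$. By \eqref{extra} and Proposition~\ref{id}(5), the right-hand sides become $(E\ot\oP^R)\delta$ and $(E\ot\Pi^L)\delta$.
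\end{proof}

\begin{remark}\label{coinv}
Since $\oP^R\Pi^L=\Pi^L$ and $(E\ot\Pi^L)\fr=\fr$, a map $\phi$ is coinvariant if and only if $\delta\phi=\fl\phi$, and if and only if $\delta\phi=\fr\phi$. In convolution notation, $\fr\phi=\phi'*\one$. As $\delta$ is multiplicative, a coinvariant $\phi$ satisfies
\begin{equation}\label{lin}
\delta\mu_E(\phi\ot E)=(\mu_E\ot H)(\phi\ot\delta),\qquad\delta\mu_E(E\ot\phi)=(\mu_E\ot H)(E\ot c_E)(\delta\ot\phi).
\end{equation}
In particular $\delta(\phi*\psi)=\phi'*\delta\psi$ for all $\psi$, and products of coinvariant maps are coinvariant.
\end{remark}

\begin{lemma}\label{e}
Let $\gamma$ be a total integral and $e\coloneqq\gamma\Pi^R$. Then $e'*I=I*\one$. The map $e$ does not depend on $\gamma$, and $\ide_E*e=\ide_E$ and $\gamma*e=\gamma$. The map $\gamma\Pi^L$ is coinvariant.
\end{lemma}

\begin{proof}
By Proposition~\ref{id}(3) and the equality $\delta\eta_E=(\gamma\ot H)\Delta\eta$,
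\[
e'*I=(\gamma\ot\mu)(c\ot H)(H\ot\Delta\eta)=(E\ot\mu)(c_E\ot H)(H\ot\delta\eta_E)=I*\one.
\]
So $e=(E\ot\ep)(I*\one)$. Next, $\delta=\delta*\one=\ide_E'*I*\one=(\ide_E*e)'*I$. Applying $E\ot\ep$ gives $\ide_E=\ide_E*e$, and precomposing with $\gamma$ gives $\gamma=\gamma*e$. The last claim follows from Proposition~\ref{id}(1),(4).
\end{proof}

\begin{definition}
A total integral $\gamma$ is a \emph{weak cleaving map} if there is $\bg\colon H\to E$, called a \emph{weak inverse}, such that
\[
\bg*\gamma=e,\qquad e*\bg=\bg,\qquad\text{and $\gamma*\bg$ is coinvariant.}
\]
It is a \emph{cleaving map} if $\bg$ can be chosen with $\gamma*\bg=\gamma\Pi^L$. A cleaving map is \emph{strong} if
\begin{equation}\label{strong}
\mu_E(\gamma\ot\gamma\Pi^L)=\gamma\mu(H\ot\Pi^L).
\end{equation}
An extension is \emph{weakly cleft}, \emph{cleft} or \emph{strongly cleft} if it has a map of the corresponding kind.
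\end{definition}

Since $\gamma*e=\gamma$, the condition $e*\bg=\bg$ can always be achieved by replacing $\bg$ with $e*\bg$. In a symmetric category, our cleft extensions are exactly those of \cite{GGV}.

\subsection{Normal bases}

Given $\rho\colon H\ot A\to A$ and $f\colon H^2\to A$, put
\begin{gather*}
u\coloneqq\rho(H\ot\eta_A),\qquad u_2\coloneqq u\mu,\qquad v_2\coloneqq\rho(H\ot u),\\
\chi\coloneqq(\rho\ot H)(H\ot c_A)(\Delta\ot A),\qquad\cF\coloneqq(f\ot\mu)\Delta_2,\qquad\nu\coloneqq(u\ot H)\Delta\eta.
\end{gather*}
Then $\nabla=\wh{(u\ot H)\Delta}$ and $\nabla\cF=\bigl((f*u_2)\ot\mu\bigr)\Delta_2$.

\begin{definition}
If $f*u_2=f$ and \eqref{c1}--\eqref{c4} hold, the algebra $E$ of Theorem~\ref{FGR} is the \emph{crossed product} $A\times_\rho^fH$, with \emph{measure} $\rho$ and \emph{cocycle} $f$. The cocycle is
\begin{enumerate}
\item \emph{left invertible} if $g*f=u_2$ for some $g\colon H^2\to A$;
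\item \emph{invertible} if $g*f=u_2$ and $f*g=v_2$ for some $g$;
\item \emph{regular} if $g*f=f*g=u_2$ for some $g$.
\end{enumerate}
\end{definition}

In a symmetric category these are the unitary crossed products of \cite[Section~2]{GGV}. The notion of invertibility in~(2) is modelled on \cite{BB}.

\begin{definition}
Let $E$ be a comodule algebra and $\jmath\colon A\to E$ a coinvariant algebra morphism. A \emph{normal basis} is a pair $(\gamma,\pi)$, consisting of a total integral $\gamma$ and a left $A$-linear map $\pi\colon E\to A$, such that $\jmath\pi*\gamma=\ide_E$.
\end{definition}

Given a normal basis and maps $\phi\colon D\to E$ and $\theta\colon D\to H$, the definition yields
\begin{equation}\label{expand}
\delta\phi=\phi'*I\theta\quad\Longrightarrow\quad\phi=\jmath\pi\phi*\gamma\theta.
\end{equation}
We put $m\coloneqq\mu_E(\gamma\ot\gamma)=\gamma_{[1]}*\gamma_{[2]}$. By \eqref{rule2},
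\begin{equation}\label{dm}
\delta m=\gamma'_{[1]}*I_{[1]}*\gamma'_{[2]}*I_{[2]}=m'*I\mu.
\end{equation}

\begin{proposition}\label{nb}
Every crossed product $A\times_\rho^fH$ is a comodule algebra, $\jmath$ is coinvariant, and $(\gamma,\pi)$, with $\pi\coloneqq(A\ot\ep)\imath$, is a normal basis such that
\begin{equation}\label{rhof}
\rho=\pi\mu_E(\gamma\ot\jmath),\qquad f=\pi m.
\end{equation}
Conversely, for any normal basis of a pair $(E,\jmath)$, the formulas \eqref{rhof} define a crossed product which is isomorphic to $E$, compatibly with $\delta$, $\jmath$, $\gamma$ and $\pi$. In both cases
\begin{equation}\label{basic}
u=\pi\gamma,\qquad\jmath u*\gamma=\gamma,\qquad m=\jmath f*\gamma\mu.
\end{equation}
\end{proposition}

\begin{proof}
The equalities \eqref{basic} follow from \eqref{rhof}, \eqref{expand} and \eqref{dm}.

Consider a crossed product. The map $\nabla$ is colinear for the coaction $A\ot\Delta$, so $E$ is a comodule and $p$, $\imath$ and $\gamma$ are colinear. Coassociativity gives
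\[
(A\ot\Delta)\chi=(\chi\ot H)(H\ot c_A)(\Delta\ot A),\qquad(A\ot\Delta)\cF=(\cF\ot\mu)\Delta_2.
\]
Substituting these in the definition of $\tilde\mu$ shows that $A\ot\Delta$ is multiplicative, and hence so is $\delta$. Also $\gamma\eta=p\nabla(\eta_A\ot\eta)=p\nu=\eta_E$. Thus $\delta\eta_E=(\gamma\ot H)\Delta\eta$ is fixed by $E\ot\Pi^L$. Since $\delta$ is left $A$-linear, $\delta\jmath=\fr\jmath$, so $\jmath$ is coinvariant. Further, $(\pi\ot H)\delta=\imath$, whence $\jmath\pi*\gamma=p\imath=\ide_E$. Finally \eqref{rhof} follows from Theorem~\ref{FGR}, because $(A\ot\ep)\chi=\rho$ and $(A\ot\ep)\cF=f*u_2*\eta_A\ep\mu=f*u_2=f$.

Conversely, let $(\gamma,\pi)$ be a normal basis, and put $p\coloneqq\mu_E(\jmath\ot\gamma)$ and $\imath\coloneqq(\pi\ot H)\delta$. Then $p\imath=\ide_E$, and by \eqref{lin} both maps are left $A$-linear and colinear. By \eqref{lin} and \eqref{dm},
\[
\chi=\imath\mu_E(\gamma\ot\jmath),\qquad\cF=\imath m,\qquad\nu=\imath\eta_E.
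\]
The linearity of $\imath$ and the equality $p\imath=\ide_E$ now give
\[
\wh\chi(\imath\ot A)=\imath\mu_E(E\ot\jmath),\quad\wh\cF(\imath\ot H)=\imath\mu_E(E\ot\gamma),\quad\wh\cF(\chi\ot H)(H\ot\imath)=\imath\mu_E(\gamma\ot E).
\]
So both sides of \eqref{c1}, \eqref{c2} and \eqref{c3} are $\imath$ applied to the threefold product of $\gamma\ot\jmath\ot\jmath$, $\gamma\ot\gamma\ot\jmath$ and $\gamma\ot\gamma\ot\gamma$, respectively. In \eqref{c4}, the first three maps equal $\imath\gamma$ and the last two equal $\imath\jmath$. Applying $\pi$ to $m=\jmath f*\gamma\mu$ gives $f=f*u_2$. Lastly $\nabla=\imath p$ and $\tilde\mu=\imath\mu_E(p\ot p)$, so $E$ is the algebra of Theorem~\ref{FGR}.
\end{proof}

\subsection{Anchored crossed products and weak module algebras}

\begin{definition}
A crossed product is \emph{anchored} if
\[
u\eta=\eta_A\qquad\text{and}\qquad u\mu(\Pi^L\ot H)=\mu_A(u\ot u).
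\]
Following \cite{GGV}, $A$ is a \emph{weak module algebra} if $\rho(\eta\ot A)=\ide_A$, $\rho(\Pi^L\ot A)=\mu_A(u\ot A)$ and $u_2=v_2$.
\end{definition}

By Proposition~\ref{id}(5), being anchored means that $u$ is the projection $H\to H^L$ followed by an algebra morphism $H^L\to A$. For weak module algebras, invertible and regular cocycles are the same thing.

\begin{proposition}\label{anch}
Let $E$ be a crossed product.
\begin{enumerate}
\item $E$ is anchored if and only if $\jmath$ is a monomorphism and $\gamma\Pi^L=\jmath u$. In this case $(E,\jmath)$ is an extension of $A$.
\item $A$ is a weak module algebra if and only if $E$ is anchored and \eqref{strong} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $u\eta=\eta_A$, then $\pi\eta_E=\eta_A$, and so $\pi\jmath=\ide_A$. By Proposition~\ref{id}(4), composing with the monomorphism $\imath$ turns $\gamma\Pi^L=\jmath u$ into
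\begin{equation}\label{aux}
(u\mu\ot H)(\Pi^L\ot\Delta\eta)=(\mu_A\ot H)\bigl(u\ot(u\ot H)\Delta\eta\bigr).
\end{equation}
This holds if $E$ is anchored.

Conversely, let $\jmath$ be a monomorphism with $\gamma\Pi^L=\jmath u$. Then $\jmath u\eta=\eta_E$, so $u\eta=\eta_A$, and $u\Pi^L=\pi\jmath u=u$. By Proposition~\ref{id}(1),(5) it follows that $u\oP^L=u$ and $u\mu(H\ot\oP^L)=u\mu$. Tensoring \eqref{aux} on the right with $H$ and applying $A\ot\ep\mu$ gives $u\mu(\Pi^L\ot\oP^L)=\mu_A(u\ot u\oP^L)$. Hence $E$ is anchored. In that case every coinvariant $\phi$ factors through $\jmath$, since
\[
\phi=\mu_E(\jmath\pi\ot\gamma)\delta\phi=\mu_E(\jmath\pi\ot\gamma\Pi^L)\delta\phi=\jmath(\pi*u)\phi.
\]

(2) For a weak module algebra, $u\eta=\eta_A$ and $u_2(\Pi^L\ot H)=\rho(\Pi^L\ot u)=\mu_A(u\ot u)$, so $E$ is anchored. Assume now that $E$ is anchored. Then
\[
\rho(\eta\ot A)=\pi\jmath=\ide_A,\qquad\rho(\Pi^L\ot A)=\pi\mu_E(\jmath u\ot\jmath)=\mu_A(u\ot A).
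\]
It remains to see that \eqref{strong} is equivalent to $v_2=u_2$. Both sides of \eqref{strong} satisfy $\delta\phi=\phi'*I_{[1]}$. For the left side this is \eqref{lin}. For the right side it follows from $\mu(H\ot\Pi^L)=(\ep\mu\ot\pr_1)\Delta_2$, which is Proposition~\ref{id}(2). By \eqref{expand}, the two sides agree if and only if their composites with $\pi$ agree. These composites are $\rho(H\ot u)=v_2$ and $u\mu(H\ot\Pi^L)=u_2$.
\end{proof}

\section{Crossed products with left invertible cocycle are weakly cleft}\label{S3}

In this section $E=A\times_\rho^fH$ is a crossed product, with normal basis $(\gamma,\pi)$.

\begin{lemma}\label{norm}
If $(E,\jmath)$ is an extension and $\gamma$ is a weak cleaving map, then $\gamma$ has a weak inverse $\bg$ with $\gamma*\bg=\jmath u$.
\end{lemma}

\begin{proof}
Let $\bg_0$ be a weak inverse and write $\gamma*\bg_0=\jmath w$. Then $\jmath w*\gamma=\gamma*e=\gamma$, and applying $\pi$ gives $w*u=u$. Put $\bg\coloneqq\bg_0*\jmath u$. Then $\gamma*\bg=\jmath u$ and $e*\bg=\bg$, while $\bg*\gamma=\bg_0*\gamma=e$ by \eqref{basic}.
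\end{proof}

For the rest of the section $H$ is a weak Hopf algebra.

\begin{theorem}\label{forward}
If $f$ is left invertible, then $\gamma$ is a weak cleaving map.
\end{theorem}

\begin{proof}
Let $g*f=u_2$, and put
\[
n\coloneqq\jmath g*\gamma_{[1]}\colon H^2\to E,\qquad\bg\coloneqq n(S\ot H)\Delta.
\]
By \eqref{basic},
\[
\mu_E(n\ot\gamma)(H\ot\Delta)=n*\gamma_{[2]}=\jmath g*m=\jmath(g*f)*\gamma\mu=(\jmath u*\gamma)\mu=\gamma\mu.
\]
Precomposing with $(S\ot H)\Delta$ and using coassociativity, we get $\bg*\gamma=\gamma\Pi^R=e$.

By Remark~\ref{coinv}, $\delta n=n'*I_{[1]}=(n\ot H)(H\ot c)(\Delta\ot H)$. Therefore
\begin{align*}
\delta\bg&=(n\ot H)(H\ot c)(c\ot H)(S\ot S\ot H)(\Delta\ot H)\Delta\\
&=(n\ot H)\,c_{H\ot H}\bigl(S\ot(S\ot H)\Delta\bigr)\Delta\\
&=c_E(S\ot\bg)\Delta=IS*\bg',
\end{align*}
where the successive equalities use Proposition~\ref{id}(6), coassociativity, the naturality of $c_X$, and \eqref{rule1}. It follows that
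\[
\delta(\gamma*\bg)=\gamma'*I*IS*\bg'=\gamma'*I\Pi^L*\bg'=(\mu_E\ot H)\bigl(\gamma\ot c_E(\Pi^L\ot\bg)\Delta\bigr)\Delta.
\]
Since $\Pi^L$ is central and idempotent, this map is fixed by $E\ot\Pi^L$. So $\gamma*\bg$ is coinvariant, and $e*\bg$ is a weak inverse of $\gamma$.
\end{proof}

\begin{corollary}\label{forward2}
Let $f$ be left invertible. If $E$ is anchored, then $(E,\jmath)$ is a cleft extension with cleaving map $\gamma$. If $A$ is a weak module algebra, then $\gamma$ is strong.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{forward}, Lemma~\ref{norm} and Proposition~\ref{anch}.
\end{proof}

For a regular cocycle, no condition on the measure is needed.

\begin{theorem}\label{regular}
If $(E,\jmath)$ is an extension and $f$ is regular, then $\gamma$ is a strong cleaving map.
\end{theorem}

\begin{proof}
Let $g*f=f*g=u_2$. Then $u_2*f=f*u_2=f$, and so $\eta_A\ep\mu*f=f$. By \eqref{basic} and Proposition~\ref{id}(2), this gives $mP=m$, where
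\[
P\coloneqq(\ep\mu\ot H^2)\Delta_2=(\mu\ot H)\bigl(H\ot(\Pi^L\ot H)\Delta\bigr).
\]
By Proposition~\ref{id}(4),(5), $P(H\ot\Pi^L)=P\bigl(\mu(H\ot\Pi^L)\ot\eta\bigr)$. Applying $m$ gives \eqref{strong}. Applying $m$ to $P(\eta\ot H)=(\Pi^L\ot H)\Delta$ gives
\begin{equation}\label{r1}
\gamma\Pi^L*\gamma=\gamma.
\end{equation}

Next, $\jmath u_{[1]}*m=m$ by \eqref{basic}. Applying $\pi$ we obtain $u_{[1]}*f=f$, and multiplying by $g$ we obtain $u_{[1]}*u_2=u_2$. Since $\gamma\mu=\jmath u_2*\gamma\mu$, it follows that
\[
\mu_E(\jmath u\ot\gamma\mu)(\Delta\ot H)=\jmath u_{[1]}*\gamma\mu=\gamma\mu.
\]
Precomposing with $(H\ot S)\Delta$, we find
\begin{equation}\label{r2}
\jmath u*\gamma\Pi^L=\gamma\Pi^L.
\end{equation}
By Theorem~\ref{forward} and Lemma~\ref{norm}, there is a weak inverse $\bg$ with $\gamma*\bg=\jmath u$. By \eqref{r1} and \eqref{r2}, the map $\bg*\gamma\Pi^L$ is a weak inverse, and $\gamma*\bg*\gamma\Pi^L=\gamma\Pi^L$.
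\end{proof}

\section{Cleft extensions are crossed products with invertible cocycle}\label{S4}

Up to Theorem~\ref{main}, $H$ is an arbitrary weak bialgebra.

\begin{lemma}\label{q}
Let $\gamma$ be a weak cleaving map of a comodule algebra $E$, with weak inverse $\bg$. Then $I*\delta\bg=\bg'*\one$. The map $q\coloneqq\ide_E*\bg$ is coinvariant, and $q*\gamma=\ide_E$ and $q\gamma=\gamma*\bg$.
\end{lemma}

\begin{proof}
We have
\[
I*\delta\bg=I*\one*\delta\bg=e'*I*\delta\bg=\bg'*\delta(\gamma*\bg)=\bg'*(\gamma*\bg)'*\one=\bg'*\one.
\]
The second equality is Lemma~\ref{e}. The third uses $e=\bg*\gamma$ and $\delta\gamma=\gamma'*I$. The fourth is the coinvariance of $\gamma*\bg$, and the last one uses $e*\bg=\bg$. Consequently $\delta q=\ide_E'*I*\delta\bg=q'*\one$, so $q$ is coinvariant. Finally, $q*\gamma=\ide_E*e=\ide_E$, and $q\gamma=\gamma*\bg$ because $\gamma$ is colinear.
\end{proof}

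\begin{proposition}\label{back}
Let $(E,\jmath)$ be an extension with a weak cleaving map $\gamma$. Then $\gamma$ is part of a normal basis with $\jmath u=\gamma*\bg$. If $\gamma$ is a cleaving map and $\gamma*\bg=\gamma\Pi^L$, the associated crossed product is anchored, and $A$ is a weak module algebra if and only if $\gamma$ is strong.
\end{proposition}

\begin{proof}
By Lemma~\ref{q}, $q=\jmath\pi$ for a unique $\pi$. By \eqref{lin}, $q$ is left $A$-linear, and hence so is $\pi$. Thus $(\gamma,\pi)$ is a normal basis with $\jmath u=q\gamma=\gamma*\bg$. The rest is Proposition~\ref{anch}.
\end{proof}

\begin{lemma}\label{indep}
If a crossed product has some weak cleaving map, then the integral $\gamma$ of its normal basis $(\gamma,\pi)$ is a weak cleaving map.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a weak cleaving map, with weak inverse $\bg_0$, and put $q_0\coloneqq\ide_E*\bg_0$. By \eqref{expand}, $\gamma_0=\jmath\pi\gamma_0*\gamma$. So $\bg\coloneqq\bg_0*\jmath\pi\gamma_0$ satisfies $\bg*\gamma=e$ and $e*\bg=\bg$. Moreover $\gamma*\bg=q_0\gamma*\jmath\pi\gamma_0$ is a product of coinvariant maps.
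\end{proof}

\begin{theorem}\label{backward}
If a crossed product $E=A\times_\rho^fH$ has a weak cleaving map, then $f$ is left invertible. If in addition $(E,\jmath)$ is an extension, then $f$ is invertible.
\end{theorem}

\begin{proof}
By Lemma~\ref{indep}, $\gamma$ has a weak inverse $\bg$. Put $n\coloneqq\gamma\mu*\bg_{[2]}$ and $g\coloneqq\pi n$. By \eqref{rule2} and Lemmas~\ref{q} and~\ref{e},
\[
\delta n=(\gamma\mu)'*I_{[1]}*I_{[2]}*\delta\bg_{[2]}=(\gamma\mu)'*I_{[1]}*\bg'_{[2]}*\one=n'*I_{[1]}*\one=(n*e_{[1]})'*I_{[1]}.
\]
Applying $E\ot\ep$ shows that $n=n*e_{[1]}$. Thus $\delta n=n'*I_{[1]}$, and $n=\jmath g*\gamma_{[1]}$ by \eqref{expand}. Hence
\[
\jmath g*m=n*\gamma_{[2]}=\gamma\mu*e_{[2]}.
\]
Using this we obtain
\[
\delta\gamma\mu=(\gamma\mu)'*I_{[1]}*I_{[2]}*\one=(\gamma\mu*e_{[2]})'*I\mu=(\jmath g)'*m'*I\mu=\delta(\jmath g*m),
\]
where the second equality comes from Lemma~\ref{e} and \eqref{rule2}, and the last from \eqref{dm} and Remark~\ref{coinv}. So $\gamma\mu=\jmath g*m$, and applying $\pi$ gives $u_2=g*f$.

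If $(E,\jmath)$ is an extension, Lemma~\ref{norm} lets us choose $\bg$ with $\gamma*\bg=\jmath u$. Then, by \eqref{basic},
\[
\jmath f*n=m*\bg_{[2]}=\gamma_{[1]}*\jmath u_{[2]}=\mu_E(\gamma\ot\jmath u),
\]
and applying $\pi$ gives $f*g=v_2$.
\end{proof}

A \emph{morphism of crossed products} of $A$ by $H$ is a left $A$-linear colinear algebra morphism.

\begin{theorem}\label{main}
Let $H$ be a weak Hopf algebra and $A$ an algebra. A crossed product $A\times_\rho^fH$ has a weak cleaving map if and only if $f$ is left invertible. When it is an extension of $A$, this happens if and only if $f$ is invertible. Moreover, $E\mapsto(E,\jmath)$ defines equivalences of categories
\begin{enumerate}
\item from the crossed products that are extensions of $A$ and have left invertible cocycle, to the weakly cleft extensions of $A$;
\item from the anchored crossed products with left invertible cocycle, to the cleft extensions of $A$;
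\item from the crossed products with left invertible cocycle in which $A$ is a weak module algebra, to the strongly cleft extensions of $A$;
\item from the crossed products that are extensions of $A$ and have regular cocycle, to the strongly cleft extensions of $A$.
\end{enumerate}
In \textup{(1)--(3)} all the cocycles are invertible, and in \textup{(3)} they are regular.
\end{theorem}

\begin{proof}
The first two assertions and the last one follow from Theorems~\ref{forward} and~\ref{backward} and Proposition~\ref{anch}. The functors take values in the stated categories by Theorem~\ref{forward}, Corollary~\ref{forward2} and Theorem~\ref{regular}. They are fully faithful, because an algebra morphism is left $A$-linear if and only if it is compatible with the maps $\jmath$. Those in (1)--(3) are essentially surjective by Propositions~\ref{back} and~\ref{nb} and Theorem~\ref{backward}. So is the one in~(4), since its domain contains that of~(3).
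\end{proof}

\begin{remark}
All these categories are groupoids. Let $\Phi\colon E\to\tilde E$ be a morphism of extensions, and let $\gamma$ be a weak cleaving map of $E$ with weak inverse $\bg$. Then $\Phi\gamma$ is a weak cleaving map with weak inverse $\Phi\bg$. The normal bases given by Proposition~\ref{back} satisfy $\tilde\pi\Phi=\pi$, so $\jmath\tilde\pi*\gamma$ is inverse to $\Phi$.
\end{remark}

\begin{corollary}\label{antipode}
Let $H$ be a weak bialgebra. If every crossed product of a weak module algebra by $H$ with regular cocycle is weakly cleft, then $H$ has an antipode.
\end{corollary}

\begin{proof}
Take $E=H$ and $A=H^L$, and write $\Pi^L=\jmath\pi$. By Proposition~\ref{id}(1),(4),(5), $(\ide,\pi)$ is a normal basis. By Proposition~\ref{anch}, $H^L$ is a weak module algebra. The cocycle $f=\pi\mu=u_2$ is idempotent, hence regular. By Lemmas~\ref{indep} and~\ref{norm}, $\ide$ has a weak inverse $\bg$ with $\ide*\bg=\Pi^L$. This $\bg$ is an antipode.
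\end{proof}

\section{Cleft extensions need not come from weak module algebras}\label{S5}

From now on $\mathcal C$ is the category of vector spaces over a field $k$, and we use Sweedler notation. The symbol $[\,\cdots]$ is $1$ if the enclosed condition holds, and $0$ otherwise.

\begin{theorem}\label{counter}
For each nontrivial finite group $G$ there is a weak Hopf algebra $H$ of dimension $|G|^3$ such that $k$ has an $H$-cleft extension, but $k$ has no structure of weak $H$-module algebra.
\end{theorem}

\begin{proof}
Let $H$ be the skew group algebra $k^{G\times G}\rtimes G$. It has the basis $\omega_{x,y}\sigma$ $(x,y,\sigma\in G)$, where the $\omega_{x,y}$ are orthogonal idempotents with sum $1$ and $\sigma\omega_{x,y}\sigma^{-1}=\omega_{\sigma x,\sigma y}$. Define
\[
\Delta(\omega_{x,y}\sigma)\coloneqq\sum_w\omega_{x,w}\sigma\ot\omega_{w,y}\sigma,\qquad\ep(\omega_{x,y}\sigma)\coloneqq[x=y],\qquad S(\omega_{x,y}\sigma)\coloneqq\sigma^{-1}\omega_{y,x},
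\]
and put $t_x\coloneqq\sum_y\omega_{x,y}$ and $s_y\coloneqq\sum_x\omega_{x,y}$. The map $\Delta$ is multiplicative. The three terms of the unit axiom all equal $\sum_{x,y}s_x\ot\omega_{x,y}\ot t_y$. On three basis elements, the three terms of the counit axiom all equal $[x=y=\sigma x'=\sigma y'=\sigma\sigma'x''=\sigma\sigma'y'']$. Moreover
\[
\Pi^L(\omega_{x,y}\sigma)=[x=y]\,t_x,\qquad\Pi^R(\omega_{x,y}\sigma)=[x=y]\,s_{\sigma^{-1}x},
\]
from which the antipode axioms follow at once. So $H$ is a weak Hopf algebra.

Let $E$ be the subalgebra spanned by the elements $s_y\sigma$. Since $\Delta(s_y\sigma)=\sum_ws_w\sigma\ot\omega_{w,y}\sigma$, it is a comodule algebra. Its coinvariants are $E\cap H^L=k$. Put
\[
\gamma(\omega_{x,y}\sigma)\coloneqq[x=1]\,s_y\sigma,\qquad\bg(\omega_{x,y}\sigma)\coloneqq[y=1]\,\sigma^{-1}s_x.
\]
Then $\gamma$ is a total integral, and for $h=\omega_{x,y}\sigma$,
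\begin{align*}
(\gamma*\bg)(h)&=[x=y=1]\textstyle\sum_ws_w=\gamma\Pi^L(h),\\
(\bg*\gamma)(h)&=\sigma^{-1}s_xs_y\sigma=[x=y]\,s_{\sigma^{-1}x}=\gamma\Pi^R(h),\\
(\gamma\Pi^R*\bg)(h)&=[y=1]\,s_{\sigma^{-1}x}\sigma^{-1}s_x=\bg(h).
\end{align*}
So $E$ is a cleft extension of $k$.

If $k$ were a weak module algebra, the conditions $u(1)=1$ and $u_2=v_2$ would make $u\colon H\to k$ an algebra morphism. Then $u(\omega_{x,y})=1$ for exactly one pair $(x,y)$. But $u(\omega_{\sigma x,\sigma y})=u(\omega_{x,y})$ for all $\sigma\in G$, which is a contradiction.
\end{proof}

\begin{remark}
For $|G|=2$ we have $\dim H=8$ and $E\simeq M_2(k)$. This contradicts the last theorem of \cite[Section~6]{GGV} and the equivalence deduced from it. The proof given there uses \eqref{strong}, which is derived from \cite[Proposition~2.8]{GGV}. That proposition assumes $(\ep\mu\ot f)\Delta_2=f$, and this equality does not hold in every crossed product. In our example $\gamma(\sigma)\gamma(t_1)=\sigma$, whereas $\gamma(\sigma t_1)=0$ for $\sigma\ne1$. By Theorem~\ref{main}, the associated cocycle is invertible but not regular. The implication proved in \cite[Section~5]{GGV} is correct, and is contained in Corollary~\ref{forward2}.
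\end{remark}

\begin{example}
A weakly cleft extension need not be cleft. Let $n\ge2$ be invertible in $k$, let $e_{ij}$ be the matrix units, and consider the well-known weak Hopf algebra $H=M_n(k)\ot M_n(k)^{\mathrm{op}}$, with
\[
\Delta(a\ot b)=\frac1n\sum_{i,j}(a\ot e_{ij})\ot(e_{ji}\ot b),\qquad\ep(a\ot b)=n\tr(ab),\qquad S(a\ot b)=b\ot a.
\]
The subalgebra $E=1\ot M_n(k)^{\mathrm{op}}$ is an extension of $k$. The total integral $\gamma(a\ot b)\coloneqq\frac1n\tr(a)\,(1\ot b)$ and the map $\bg(a\ot b)\coloneqq n\tr(b)\,(1\ot a)$ satisfy
\[
(\bg*\gamma)(a\ot b)=1\ot ba=\gamma\Pi^R(a\ot b),\qquad(\gamma*\bg)(a\ot b)=\tr(a)\tr(b)\,1.
\]
So $E$ is weakly cleft. It is not cleft, by Proposition~\ref{back}, because there is no algebra morphism from $H^L\simeq M_n(k)$ to $k$.
\end{example}

By Proposition~\ref{back}, the construction of \cite[Section~6]{GGV} yields a weak module algebra exactly when the cleaving map is strong. We now find the weak Hopf algebras for which this always happens. Put $L\coloneqq H^L$, $R\coloneqq H^R$ and $M\coloneqq LR$, and write $\bar\lambda\coloneqq\oP^L(\lambda)$ for $\lambda\in L$. We use the following facts from \cite[Section~2]{BNS}, whose proofs do not need $H$ to be finite dimensional. The subalgebras $L$ and $R$ commute and are separable, so $M$ is a semisimple subalgebra; it is also a subcoalgebra. The antipode is antimultiplicative, exchanges $L$ and $R$, and agrees with $\Pi^L$ on $R$. The map $\oP^L$ is a left $R$-linear projection onto $R$, and $\oP^L\Pi^L=\oP^L$. For $h\in H$, $\lambda,\lambda'\in L$ and $r\in R$,
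\begin{gather*}
\Delta(\lambda h\lambda')=\lambda h_{(1)}\lambda'\ot h_{(2)},\qquad\Delta(hr)=h_{(1)}\ot h_{(2)}r,\\
h_{(1)}\bar\lambda\ot h_{(2)}=h_{(1)}\ot h_{(2)}\lambda,\qquad\ep(hr)=\ep(\Pi^R(h)r),\qquad h_{(1)}\Pi^R(h_{(2)})=h.
\end{gather*}

\begin{theorem}\label{class}
For a weak Hopf algebra $H$ over a field, the following are equivalent:
\begin{enumerate}
\item Every cleaving map of every extension by $H$ is strong.
\item There is an idempotent $z\in L\cap R$ such that $zL\subseteq R$ and $H(1-z)\subseteq LR$.
\end{enumerate}
In particular \textup{(1)} holds if $H$ is cocommutative. If $L\cap R=k$, it holds if and only if $H$ is an ordinary Hopf algebra or $H=LR$.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Let $\gamma$ be a cleaving map. Lemma~\ref{unit}, applied to $E$ and to $H$, gives
\[
\gamma(h)\gamma(1_{(1)})\ot1_{(2)}=\gamma(h_{(1)})\ot\oP^R(h_{(2)})=\gamma(h1_{(1)})\ot1_{(2)}.
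\]
The left legs of $\Delta(1)$ span $R$, so $\gamma(h)\gamma(r)=\gamma(hr)$. Since $\gamma(\lambda)$ is coinvariant, $\fr\gamma(\lambda)=\fl\gamma(\lambda)$, and so $\gamma(\lambda)$ commutes with $\gamma(R)$. Since the crossed product of Proposition~\ref{back} is anchored,
\[
\gamma(\lambda h)=\jmath u(\lambda h_{(1)})\gamma(h_{(2)})=\gamma(\lambda)\gamma(h).
\]
These three facts give $\gamma(h)\gamma(\lambda)=\gamma(h\lambda)$ for $h\in M$. For $h=hz$ they give
\[
\gamma(h)\gamma(\lambda)=\gamma(h)\gamma(z)\gamma(\lambda)=\gamma(h)\gamma(z\lambda)=\gamma(h\lambda).
\]
As $H=M+Hz$, the map $\gamma$ is strong.

(1)$\Rightarrow$(2). Let $W\coloneqq\Delta(1)(H\ot H)$, with the bimodule structure $h(x\ot y)l\coloneqq h_{(1)}x\ot h_{(2)}yl$ and the coaction $H\ot\Delta$. Then $E\coloneqq H\oplus W$, with $W^2=0$, is a comodule algebra, and so an extension of its coinvariants. Since $M$ is semisimple, there is a left $M$-linear map $\psi\colon H\to H$ with kernel $M$. The map
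\[
d\colon H\to W,\qquad d(h)\coloneqq\psi(h_{(1)})\ot h_{(2)},
\]
is colinear, left $L$-linear and right $R$-linear, and it vanishes on $M$. Hence $\Pi^L*d=d=d*\Pi^R$. It follows that $\gamma\coloneqq\ide+d$ is a cleaving map, with weak inverse $S-S*d*S$. By~(1), $d(h\lambda)=d(h)\lambda$. Applying $H\ot\ep$ gives $\psi(h\lambda)=\psi(h\bar\lambda)$, that is,
\[
h(\lambda-\bar\lambda)\in M\qquad\text{for all $h\in H$ and $\lambda\in L$.}
\]

Let $\xi\in H^*$ vanish on $M$. As $M$ is a subcoalgebra,
\[
0=(\xi\ot H)\Delta\bigl(h(\lambda-\bar\lambda)\bigr)=\xi(h_{(1)}\bar\lambda)h_{(2)}-\xi(h_{(1)})h_{(2)}\bar\lambda=\xi(h_{(1)})h_{(2)}(\lambda-\bar\lambda).
\]
The same holds for $\xi*\zeta$, for every $\zeta\in H^*$. Therefore $\xi(h_{(1)})h_{(2)}\ot h_{(3)}(\lambda-\bar\lambda)=0$. Applying $\mu(S\ot H)$, we see that $t\coloneqq\xi(h_{(1)})\Pi^R(h_{(2)})$ satisfies $t\lambda=t\bar\lambda$. So $t$ lies in the two-sided ideal $\{r\in R:rL\subseteq R\}$ of $R$. This ideal is $Rz$ for a central idempotent $z$ of $R$, and thus
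\[
\xi\bigl(h(1-z)\bigr)=\xi(h_{(1)})\,\ep\bigl(h_{(2)}(1-z)\bigr)=\ep\bigl(t(1-z)\bigr)=0.
\]
Since $\xi$ is arbitrary, $H(1-z)\subseteq M$.

It remains to show that $z\in L$. We have $zS(z)\in zL\subseteq R$, so $zS(z)=\oP^L\bigl(z\Pi^L(z)\bigr)=z\oP^L(z)=z$. Applying $S$ to $zL\subseteq R$ gives $RS(z)\subseteq L$. Hence $z=zS(z)\in L$.

If $H$ is cocommutative, then $L=R$ and we can take $z=1$. If $L\cap R=k$, the only candidates are $z=1$ and $z=0$, for which (2) says $L=k$ and $H=LR$, respectively.
\end{proof}

\section{A right inverse of the cocycle does not suffice}\label{S6}

\begin{theorem}\label{right}
Let $H$ be the Hopf algebra of complex functions on the alternating group $G$ of order $12$. There is a crossed product $A\times_\rho^fH$, with $A$ a weak module algebra and $u_2=v_2=\eta_A(\ep\ot\ep)$, whose cocycle has a right convolution inverse but no left one. In particular it is not weakly cleft.
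\end{theorem}

\begin{proof}
Let $T\subset G$ be a subgroup of order $2$, and let $B\subset H$ be the algebra of functions that are invariant under left translation by $T$. It is a comodule algebra via $\Delta$. Right $H$-comodules are representations of $G$. The group $G$ has three linear characters, all trivial on $T$, and one more irreducible representation $V$, with $\dim V=3$ and $\dim V^T=1$. Hence
\[
H\simeq U\oplus V^3,\qquad B\simeq U\oplus V,
\]
where $U\subset B$ is spanned by the linear characters and contains $1$.

Let $A\coloneqq\End(\mathbb C^{(\mathbb N)})$ and $E\coloneqq A\ot B$. Since $A\simeq A^3$ as left $A$-modules, there is a left $A$-linear colinear isomorphism $p\colon A\ot H\to E$ which is the identity on $A\ot U$. Then $\gamma\coloneqq p(\eta_A\ot H)$ and $\pi\coloneqq(A\ot\ep)p^{-1}$ form a normal basis with $u=\eta_A\ep$. By Proposition~\ref{nb}, $E$ is a crossed product. Clearly $A$ is a weak module algebra, and $u_2=v_2=\eta_A(\ep\ot\ep)$.

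For $\phi\colon H^2\to A$ define an endomorphism of $A\ot H^2$ by $\Lambda(\phi)(a\ot x)\coloneqq a\phi(x_{(1)})\ot x_{(2)}$. Then $\Lambda$ is a bijection onto the left $A$-linear $H^2$-colinear endomorphisms, and $\Lambda(\phi*\psi)=\Lambda(\psi)\Lambda(\phi)$. Consider the bijections
\begin{align*}
\beta&\colon H^2\to H^2,&\beta(h\ot l)&\coloneqq hl_{(1)}\ot l_{(2)},\\
\alpha&\colon A\ot H^2\to E\ot_AE,&\alpha(a\ot h\ot l)&\coloneqq a\gamma(h)\ot\gamma(l),
\end{align*}
and the canonical map $\can\colon E\ot_AE\to E\ot H$, $x\ot y\mapsto xy_{(0)}\ot y_{(1)}$. All three of $\alpha$, $A\ot\beta$ and $\can$ are left $A$-linear, and by \eqref{basic},
\[
\can\alpha=(p\ot H)(A\ot\beta)\Lambda(f).
\]
Under the identification $E\ot_AE=A\ot B\ot B$, the map $\can$ is $A\ot\beta_B$, where $\beta_B\colon B\ot B\to B\ot H$ is the restriction of $\beta$. The map $\beta_B$ is injective, and it is not surjective because $36<72$. So $\Lambda(f)$ has a left $A$-linear retraction and is not surjective.

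Averaging the retraction over $G\times G$ makes it $H^2$-colinear, and hence of the form $\Lambda(g)$. Then $f*g=\eta_A(\ep\ot\ep)$. On the other hand, a left inverse of $f$ would make $\Lambda(f)$ surjective. The last assertion follows from Theorem~\ref{backward}.
\end{proof}

\end{document}
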